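\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand*{\di}{\Diamond}
\newcommand*{\bo}{\square}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\HF}{\mathcal{H}}
\newcommand*{\clA}{\mathbb{A}}
\newcommand*{\clB}{\mathbb{B}}
\newcommand*{\V}{\mathsf{V}}
\newcommand*{\ML}{\mathrm{ML}}
\newcommand*{\FO}{\mathrm{FO}}
\newcommand*{\Lmu}{\mathrm{L}_\mu}
\newcommand*{\twr}{\mathrm{twr}}
\newcommand*{\sz}{\mathrm{sz}}
\renewcommand*{\phi}{\varphi}
\renewcommand*{\theta}{\vartheta}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A pigeonhole proof of the succinctness of first-order logic\\ over modal logic and $\mu$-calculus}
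\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hella and Vilander that bisimulation invariant first-order logic $\FO$ is non-elementarily more succinct than both basic modal logic $\ML$ and the modal $\mu$-calculus $\Lmu$. We use their property of pointed Kripke-models and obtain their lower bound. The proof unfolds each fixed point once and then applies the pigeonhole principle. It needs no games, automata or ordinal approximants.
\end{abstract}

\section{Introduction}

Two logics that define the same property may need formulas of very different sizes to do so. A logic $L$ is \emph{non-elementarily more succinct} than a logic $L'$ if there is a sequence of properties, definable in both, such that no tower of exponentials of fixed height bounds the size of their shortest $L'$-definitions in terms of the size of their shortest $L$-definitions.

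Hella and Vilander proved that there is such a gap between first-order logic $\FO$ and modal logic $\ML$ \cite{HV16}, and later that it persists when $\ML$ is replaced by the modal $\mu$-calculus $\Lmu$ \cite{HV19}. Their property says that any two successors of the distinguished point are $n$-bisimilar. It has an $\FO$-definition of size $\mathcal{O}(n)$, while each of its definitions in $\ML$ or $\Lmu$ has size greater than $\twr(n-1)$, the tower of twos of height $n-1$.

The lower bound in \cite{HV19} is obtained with formula size games, a method that goes back to Adler and Immerman \cite{AI}; see Pfau \cite{Pfau} for recent developments. In the game for $\Lmu$, models equipped with ordinal clocks move around a partial syntax tree with back edges. One first shows by transfinite approximation that the game captures formula size. The second player then wins by controlling the chromatic number of a graph whose vertices and edges are collected from the tree.

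A different route to non-elementary gaps is to force huge models by short formulas, as in the work of Stockmeyer \cite{Sto} and of Dawar, Grohe, Kreutzer and Schweikardt \cite{DGKS}, and to compare this with a small model property. For $\Lmu$ this moves the work to the automata theory behind that property \cite{SE}; see also Grohe and Schweikardt \cite{GS} for automata-theoretic gaps between monadic logics on trees.

In this paper we prove the lower bound directly from the semantics. For $\ML$ the idea is as follows. Suppose that the outermost boxes of a formula are $\bo\psi_1,\dots,\bo\psi_k$. Among more than $2^k$ points there are two, $a$ and $b$, that satisfy the same formulas $\psi_i$. If the formula is true at a point whose only successor is $a$, then it is also true at a point whose successors are $a$ and $b$. As there are $\twr(n)$ points no two of which are $n$-bisimilar, a formula defining the property must have $2^k\ge\twr(n)$.

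To cover $\Lmu$, we unfold fixed points until all of them lie under modal operators. This is the familiar step from the transformation of formulas into guarded form \cite{BB,Wal,KVW}, and we include its proof. The size bounds for that transformation would cost us one level of the tower, since it can enlarge a formula exponentially \cite{BFL}. The point is that it never increases the number of \emph{outermost} boxes, and nothing else enters the argument above.

The property, the models on which we test it and its short definitions are all taken from \cite{HV19}, where the linear size $\FO$-formula is credited to Martin L\"uck. Grouping points by the formulas they satisfy is the idea behind filtration \cite{BRV}. Berkholz, Kuske and Schwarz \cite{BKS} also bound the number of modal operators, for a different succinctness problem, by viewing a formula as a Boolean combination of its outermost modal subformulas. Our contribution is to show that these simple tools suffice for the full succinctness theorem. The results of \cite{HV19} on the games themselves are neither used nor reproved.

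Section 2 contains the definitions and Section 3 the lemma on unfolding. In Section 4 we prove the succinctness results, including the one for $2$-dimensional modal logic. Section 5 concludes.

\section{Preliminaries}

\subsection*{Modal logic and $\mu$-calculus}

As in the succinctness results of \cite{HV19}, no proposition symbols are needed. Thus a \emph{Kripke-model} is a pair $\M=(W,R)$ with $R\subseteq W\times W$, and a \emph{pointed model} is a pair $(\M,w)$ with $w\in W$. If $wRv$, then $v$ is a \emph{successor} of $w$. The formulas of $\Lmu$ are
\[
\phi ::= \top \mid \bot \mid X \mid (\phi\land\phi) \mid (\phi\lor\phi) \mid \di\phi \mid \bo\phi \mid \mu X.\phi \mid \nu X.\phi ,
\]
where $X$ ranges over variables. A \emph{sentence} has no free variables, and $\ML$ consists of the formulas with no variables at all. For $\phi\in\ML$, we write $\neg\phi$ for the negation normal form of the negation of $\phi$.

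Given $\M$ and a valuation $\rho$ of the variables by subsets of $W$, let $\|\phi\|_\rho$ be the set of points where $\phi$ is true. Here $\|X\|_\rho=\rho(X)$, the constants and connectives have their usual meaning, and $\di\psi$ (respectively $\bo\psi$) is true at $w$ if $\psi$ is true at some (respectively every) successor of $w$. When $\M$, $\rho$ and $X$ are fixed, we abbreviate $\|\psi\|_{\rho[U/X]}$ by $\psi(U)$. The map $U\mapsto\psi(U)$ is monotone, and $\|\mu X.\psi\|_\rho$ and $\|\nu X.\psi\|_\rho$ are its least and greatest fixed points. By the Knaster--Tarski theorem these exist, and
\begin{equation}\label{KT}
\psi(U)\subseteq U \;\Rightarrow\; \|\mu X.\psi\|_\rho\subseteq U,
\qquad\qquad
\psi(U)\supseteq U \;\Rightarrow\; \|\nu X.\psi\|_\rho\supseteq U .
\end{equation}

Two formulas are \emph{equivalent} if they are true at the same points in all models and under all valuations. We write $\psi[\phi/X]$ for the result of substituting $\phi$ for the free occurrences of $X$ in $\psi$, with bound variables renamed to avoid capture. Then $\|\psi[\phi/X]\|_\rho=\psi(\|\phi\|_\rho)$.

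The equivalence relations $\sim_n$ of \emph{$n$-bisimilarity} on the points of a model are defined by recursion. We always have $u\sim_0 v$, and $u\sim_{n+1}v$ holds if every successor of either point is $n$-bisimilar to some successor of the other.

\subsection*{Formula size and separation}

The \emph{size} $\sz(\phi)$ of a formula is the number of occurrences of atomic formulas, binary connectives, modal operators, fixed point operators and quantifiers in it. Negations are not counted. We put $\twr(0)=1$ and $\twr(n+1)=2^{\twr(n)}$.

An $\Lmu$-sentence, or an $\FO$-formula $\phi(x)$ in the vocabulary $\{R\}$, \emph{separates} a class $\clA$ of pointed models from a class $\clB$ if it is true in all members of $\clA$ and false in all members of $\clB$. It \emph{defines} $\clA$ if it separates $\clA$ from its complement.

\section{Unfolding formulas of $\Lmu$}

\begin{definition}
A formula is \emph{basic} if it is $\top$, $\bot$ or a variable, or if it has the form $\di\psi$ or $\bo\psi$ for an arbitrary $\psi\in\Lmu$. A formula is \emph{unfolded} if it is built from basic formulas, called its \emph{components}, by means of $\land$ and $\lor$. The components of the form $\bo\psi$ are its \emph{$\bo$-components}.
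\end{definition}

The truth value of an unfolded formula at a point is a monotone function of the truth values of its components at that point. Every $\ML$-formula is unfolded, so the next lemma is needed only for $\Lmu$.

\begin{lemma}\label{unfold}
Let $\phi\in\Lmu$ contain $m$ occurrences of $\bo$. Then $\phi$ is equivalent to an unfolded formula with at most $m$ $\bo$-components and no new free variables.
\end{lemma}

\begin{proof}
We use induction on $\phi$. A basic formula is already of the required form. For a conjunction or a disjunction, we combine the formulas obtained for its two parts.

Let $\phi=\eta X.\psi$, where $\eta\in\{\mu,\nu\}$, and let $\psi'$ be the unfolded formula obtained for $\psi$. Form $\alpha$ from $\psi'$ by replacing each component equal to $X$ by $\bot$ if $\eta=\mu$, and by $\top$ if $\eta=\nu$. Occurrences of $X$ inside other components are left as they are. The formula $\alpha[\phi/X]$ is unfolded, it has no more $\bo$-components than $\psi'$, and its free variables are free in $\phi$. We show that it is equivalent to $\phi$.

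Fix a model and a valuation $\rho$. Put $F=\|\phi\|_\rho$ and $A=\alpha(F)=\|\alpha[\phi/X]\|_\rho$.

Assume that $\eta=\mu$. Then $\alpha$ implies $\psi'$, and the two agree at points where $X$ is false. Hence $\alpha(U)\subseteq\psi(U)\subseteq\alpha(U)\cup U$ for all $U$. It follows that $A\subseteq\psi(F)=F$, and therefore
\[
\psi(A)\subseteq\alpha(A)\cup A\subseteq\alpha(F)\cup A=A .
\]
By \eqref{KT} we get $F\subseteq A$, so $F=A$.

If $\eta=\nu$, then dually $\alpha(U)\supseteq\psi(U)\supseteq\alpha(U)\cap U$ for all $U$. Thus $A\supseteq\psi(F)=F$ and $\psi(A)\supseteq\alpha(A)\cap A\supseteq\alpha(F)\cap A=A$. By \eqref{KT} we again get $F=A$.
\end{proof}

\section{Succinctness of FO over ML and $\Lmu$}

For $n\ge1$, let $\clA_n$ be the class of pointed models $(\M,w)$ such that $u\sim_n v$ for all successors $u$ and $v$ of $w$, and let $\clB_n$ be its complement.

\subsection{Hereditarily finite sets as types}

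Let $\V_0=\emptyset$ and $\V_{n+1}=\mathcal{P}(\V_n)$, so that $|\V_{n+1}|=\twr(n)$. Let $\HF$ be the model with domain $\bigcup_n\V_n$ in which the successors of a set are its elements. The \emph{$n$-type} $t_n(w)\in\V_{n+1}$ of a point $w$ of any model is given by
\[
t_0(w)=\emptyset,\qquad t_{n+1}(w)=\{t_n(v)\mid wRv\}.
\]

\begin{lemma}\label{types}
In any model, $u\sim_n v$ if and only if $t_n(u)=t_n(v)$. In $\HF$ we have $t_n(a)=a$ for all $a\in\V_{n+1}$. Hence distinct elements of $\V_{n+1}$ are not $n$-bisimilar in $\HF$.
\end{lemma}

\begin{proof}
Both claims are trivial for $n=0$. Assume that they hold for $n$. Then $u\sim_{n+1}v$ says that the same $n$-types occur among the successors of $u$ and of $v$, that is, $t_{n+1}(u)=t_{n+1}(v)$. If $a\in\V_{n+2}$, then $a\subseteq\V_{n+1}$, so $t_{n+1}(a)=\{t_n(b)\mid b\in a\}=a$.
\end{proof}

\subsection{Defining the property}

\begin{lemma}\label{upper}
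The class $\clA_n$ is definable by an $\FO$-formula of size $\mathcal{O}(n)$. It is also definable in $\ML$, and hence bisimulation invariant.
\end{lemma}

\begin{proof}
We use L\"uck's recursion from \cite{HV19}. Let $\beta_0(x,y)$ be $x=x$, and let
\begin{align*}
\beta_{n+1}(x,y):=\forall s\,\exists t\,\Big(&\big(R(x,s)\to R(y,t)\big)\land\big(R(y,s)\to R(x,t)\big)\\
&\land\big((R(x,s)\lor R(y,s))\to\beta_n(s,t)\big)\Big).
\end{align*}
Assume that $\beta_n$ defines $\sim_n$. Then $\beta_{n+1}(x,y)$ provides for each successor of either point an $n$-bisimilar successor of the other, so it implies $x\sim_{n+1}y$. Conversely, let $x\sim_{n+1}y$. If $s$ is a successor of exactly one of $x$ and $y$, choose as $t$ an $n$-bisimilar successor of the other. Otherwise choose $t=s$. Thus $\beta_n$ defines $\sim_n$ for all $n$, and
\[
\forall y\,\forall z\,\big((R(x,y)\land R(x,z))\to\beta_n(y,z)\big)
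\]
defines $\clA_n$. The size of this formula is $14n+7$.

For $\ML$, let $\chi^0_\emptyset=\top$. For $a\in\V_{j+2}$, let $\chi^{j+1}_a$ be the conjunction of the formulas $\di\chi^j_b$ for $b\in a$ and $\neg\di\chi^j_b$ for $b\in\V_{j+1}\setminus a$. By induction, $\chi^j_a$ is true exactly at the points of $j$-type $a$. In particular, $\di\chi^{n-1}_b$ is true at $v$ if and only if $b\in t_n(v)$. Therefore
\[
\theta_n:=\bigwedge_{b\in\V_n}\big(\bo\di\chi^{n-1}_b\lor\bo\neg\di\chi^{n-1}_b\big)
\]
says that all successors have the same $n$-type. By Lemma~\ref{types}, it defines $\clA_n$.
\end{proof}

\subsection{The pigeonhole argument}

\begin{theorem}\label{main}
Let $n\ge1$. Every sentence $\theta\in\Lmu$ that separates $\clA_n$ from $\clB_n$ contains at least $\twr(n-1)$ occurrences of $\bo$. In particular, $\sz(\theta)>\twr(n-1)$.
\end{theorem}

\begin{proof}
Suppose that $\theta$ contains fewer. By Lemma~\ref{unfold}, it is equivalent to an unfolded sentence $\theta'$ with $\bo$-components $\bo\psi_1,\dots,\bo\psi_k$, where $k<\twr(n-1)$. Since $2^k<\twr(n)=|\V_{n+1}|$, there are distinct $a,b\in\V_{n+1}$ that satisfy the same sentences $\psi_i$ in $\HF$.

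Every component of $\theta'$ that is true at the point $\{a\}$ of $\HF$ is also true at the point $\{a,b\}$. For constants this is trivial. If $\di\psi$ is true at $\{a\}$, then $a$ satisfies $\psi$, and $a$ is a successor of $\{a,b\}$. If $\bo\psi_i$ is true at $\{a\}$, then $a$ satisfies $\psi_i$, and hence so does $b$.

Now $(\HF,\{a\})\in\clA_n$, so $\theta'$ is true at $\{a\}$. By monotonicity it is true at $\{a,b\}$. This is a contradiction, as $(\HF,\{a,b\})\in\clB_n$ by Lemma~\ref{types}.
\end{proof}

As $\ML\subseteq\Lmu$, Lemma~\ref{upper} and Theorem~\ref{main} together give both gaps.

\begin{corollary}[Hella and Vilander \cite{HV19}]
Bisimulation invariant $\FO$ is non-elementarily more succinct than both $\ML$ and $\Lmu$: the class $\clA_n$ is definable in all three logics, in $\FO$ with size $\mathcal{O}(n)$, but in $\ML$ and $\Lmu$ only with size greater than $\twr(n-1)$.
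\end{corollary}

\begin{remark}
The proof uses only that $\theta$ is true at $\{a\}$ and false at $\{a,b\}$ for distinct $a,b\in\V_{n+1}$. Up to bisimilarity, these pointed models form the sets $\mathbb{C}_n$ and $\mathbb{D}_n$ of \cite{HV19}. The proof works unchanged in the restriction of $\HF$ to $\V_{n+2}$, so the bound holds over finite models. Proposition symbols in $\theta$ would not help, since they become constants when interpreted by the empty set.
\end{remark}

\begin{remark}
The size of a formula is at most exponential in the number of its distinct subformulas. Hence, as noted in \cite{HV19}, the gaps remain non-elementary when formulas are represented as directed acyclic graphs.
\end{remark}

\begin{remark}
The bound is nearly optimal. If $s_j$ is the size of the formulas $\chi^j_a$, then $s_0=1$ and $s_{j+1}=\twr(j)(s_j+2)-1\le 3\,\twr(j)\,s_j$. Consequently
\[
\sz(\theta_n)\le 8\,\twr(n-1)\,s_{n-1}\le 8\cdot 3^{n-1}\prod_{j<n}\twr(j)=\twr(n-1)^{1+o(1)} .
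\]
\end{remark}

\subsection{The case of $2$-dimensional modal logic}

Formulas of the $2$-dimensional modal logic $\ML^2$ are evaluated at pairs $(u,v)$ of points. The operators $\di_1,\bo_1$ move the first coordinate to a successor, and $\di_2,\bo_2$ move the second. A formula is true in $(\M,w)$ if it is true at $(w,w)$.

\begin{corollary}[Hella and Vilander \cite{HV19}]
The class $\clA_n$ is definable by an $\ML^2$-formula of size $\mathcal{O}(2^n)$. Hence $\ML^2$ is non-elementarily more succinct than both $\ML$ and $\Lmu$.
\end{corollary}

\begin{proof}
Following \cite{HV19}, let $\gamma_0=\top$ and $\gamma_{n+1}=\bo_1\di_2\gamma_n\land\bo_2\di_1\gamma_n$. This is the recursion that defines $\sim_n$, so $\gamma_n$ is true at $(u,v)$ if and only if $u\sim_n v$. Thus $\bo_1\bo_2\gamma_n$ defines $\clA_n$, and its size is $6\cdot2^n-3$. The second claim follows from Lemma~\ref{upper} and Theorem~\ref{main}.
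\end{proof}

\section{Conclusion}

We have derived the succinctness gaps of Hella and Vilander from one induction on formulas and one use of the pigeonhole principle. The proof also explains why chromatic numbers appear in their winning strategy. Suppose that a sentence with $m$ boxes is true at $\{a\}$ for each vertex $a$ of a graph on $\V_{n+1}$, and false at $\{a,b\}$ for each edge. By the proof of Theorem~\ref{main}, the map $a\mapsto\{i\mid(\HF,a)\vDash\psi_i\}$ is then a proper coloring with at most $2^m$ colors. The game estimates the chromatic number one move at a time, whereas here a coloring is read off from the sentence.

Our argument sees only the outermost modal operators, and it does not distinguish between one and many copies of a component. Formula size games do make this distinction, so they remain useful for lower bounds that depend on a subformula having to be repeated.

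\end{document}
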